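\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{The Stone-Wales lens: an isolated defect of graphene that grows at less than 1 eV per dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Stone-Wales trefoil was recently proposed as a defect of graphene that grows at 1.08--1.8 eV per dislocation and may cause the excess specific heat of graphite. We construct an isolated defect, the Stone-Wales lens, whose formation energy with $N$ dislocations is at most $eN+O(N^{2/3})$. Published density functional energies give $e=0.87$--$0.91$ eV, so a large lens is cheaper per dislocation than either the trefoil or the flower defect. We also prove that trefoils and their networks have a configurational entropy of at most $0.263\,k_B$ per atom, whatever their energies. The specific heat attributed to them requires $0.41\,k_B$.
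\end{abstract}
\maketitle

A single Stone-Wales defect in graphene costs more than 4.2 eV \cite{ertekin}, or more than 2.1 eV for each of its two dislocations (pentagon-heptagon pairs). Much cheaper defects would be needed to explain why the specific heat of graphite exceeds the Dulong-Petit value near the melting point $T_m\approx4800$ K \cite{savva}. A row of Stone-Wales defects along a zigzag direction forms a stacking fault \cite{ariza} that costs only $\varepsilon=1.16$ eV per dislocation \cite{kondrin21}, but this extended defect is infinite. Among finite defects, the lowest value known to us is 1.17 eV for the flower defect \cite{cockayne}. Its larger relatives cost 1.21--1.24 eV \cite{cresti}.

Kondrin, Lebed and Brazhkin \cite{trefoil} have introduced a finite defect that can grow indefinitely. Their Stone-Wales trefoil has three pieces of the extended defect (leaves), all of odd or all of even length, attached to a stem of three hexagons. They found that an additional dislocation costs 1.8 eV in isolated trefoils and 1.08 eV in trefoils joined into a periodic network. They identified the mean of these values with the activation energy in the expression
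\begin{equation}
\Delta c_V=Q_a\frac{E_a^2}{k_BT^2}\,e^{-E_a/k_BT},
\label{cv}
\end{equation}
which fits the excess specific heat per atom for $Q_a=3$ and $E_a=1.45$ eV.

Two-dimensional packings of Stone-Wales defects appear less favorable in Ref.~\cite{trefoil}, which quotes 4.2 eV per defect for Stone-Wales graphene. However, the published data for this crystal, 0.149 eV per atom with one defect per 16 atoms \cite{yin}, give 2.4 eV. Such packings therefore deserve another look. Lusk and Carr \cite{lusk} have already used patterns of defects to build allotropes out of graphene. The difficulty is that a finite island of an allotrope does not fit into its host, and the misfit energy is generally proportional to its area. The theory of martensite offers a remedy: the island should be a thin lens along a direction that the transformation leaves unstretched \cite{wlr,kk}.

Below we carry out this construction in graphene. Like the trefoil, the resulting defect conserves the number of atoms, has no net Burgers vector and contains only 5-, 6- and 7-membered rings. When it is large, its energy per dislocation is at most 0.91 eV, with no other defect nearby to relieve the strain. We then count the configurations of trefoils, networks and lenses, and find that there are too few of them to produce Eq.~(\ref{cv}).

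The treatment is analytical, and all material constants are taken from the literature. For the energy we make the usual assumptions of defect theory. It is a sum of short-range atomic contributions, and weak smooth deformations of graphene obey isotropic elasticity with Lam\'e coefficients $\lambda$ and $\mu$. The formation energy $E_f$ of a given net of bonds is the minimum over atomic positions, measured from pristine graphene. Any trial arrangement of the atoms thus bounds $E_f$ from above.

We represent each ring by a site and link two sites when the rings share a bond. Graphene becomes the triangular lattice $(i,j)=i\mathbf a_1+j\mathbf a_2$, with $\mathbf a_1=(a,0)$, $\mathbf a_2=(a/2,\sqrt3a/2)$ and $a=2.46$ \AA. A bond rotation replaces one diagonal of a quadrilateral by the other. Between rows $j$ and $j+1$ there are two kinds:
\begin{align*}
R_+(i,j)&:\ [(i{+}1,j),(i,j{+}1)]\to[(i,j),(i{+}1,j{+}1)],\\
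R_-(i,j)&:\ [(i,j),(i,j{+}1)]\to[(i{+}1,j),(i{-}1,j{+}1)].
\end{align*}
In pristine graphene the ends of the old link become pentagons and the ends of the new link become heptagons. We write $7|7$ for a bond shared by two heptagons, and similarly for other rings.

The interior of the lens will be PAI-graphene, which Chen \emph{et al.} \cite{chen} found in a structure search. It is a flat $sp^2$ net of 5-, 6- and 7-membered rings with symmetry $Pbam$ (plane group $p2gg$). The 24 atoms of its primitive cell form two as-indacene skeletons. Each skeleton is a hexagon with pentagons fused to two of its sides, these sides being separated by one bond. We first show that these properties force the net to be a packing of Stone-Wales defects.

By Euler's formula the cell has 12 rings, with equal numbers of pentagons and heptagons. The only nontrivial operations of $p2gg$ that can preserve a ring are half-turns, and they cannot preserve an odd ring. Odd rings therefore come in sets of four, and the cell has exactly four rings of each size. Every pentagon then belongs to a skeleton. Consequently no two pentagons are adjacent, and the neighbors of a skeleton hexagon are, in cyclic order,
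\[
(5,p,5,q,r,q'),\qquad p,q,r,q'\in\{6,7\}.
\]
This sequence has no half-turn symmetry, so the four hexagons are equivalent, as are the four pentagons and the four heptagons.

Let $k$ of the numbers $p,q,r,q'$ equal 6. Counting shared bonds shows that a pentagon has two hexagonal and three heptagonal neighbors. A heptagon has three pentagonal, $4-k$ hexagonal and $k$ heptagonal neighbors. The cell thus contains $2k$ bonds $6|6$ and $2k$ bonds $7|7$, and the latter have $4k$ ends. The neighbors of a pentagon can be arranged in two ways.

Suppose first that they are $(6,6,7,7,7)$. Two bonds $7|7$ end on each pentagon, so $k\ge2$. Exactly one of $p,q$ and exactly one of $p,q'$ equals 6. Hence $k>2$ would require $q=r=q'=6$, which gives three mutually adjacent hexagons. This is impossible: skeleton hexagons do not touch each other, so they account for all $2k$ bonds $6|6$, and every such bond separates a skeleton hexagon from a non-skeleton one. Thus $k=2$, every bond $7|7$ ends on two pentagons, and the neighbors of a heptagon are $(5,7,5,7,5,6,6)$. The net is then a stack of extended defects separated by single rows of hexagons, with their relative shift fixed by the shape of the skeleton. It is a polytype of $\psi$-graphene \cite{psi} with a primitive cell of 12 atoms rather than 24.

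The neighbors of a pentagon are therefore $(6,7,6,7,7)$. Now $p=q=q'=7$, so $k\le1$. One bond $7|7$ ends on each pentagon, so $k=1$ and every such bond ends on two pentagons. The odd rings thus split into disjoint Stone-Wales defects. Rotating the bonds $7|7$ leaves only hexagons, that is, graphene, on which the symmetry group still acts. The four twofold axes of the cell avoid atoms and ring centers, so they bisect the four bonds $6|6$ and $7|7$. In particular, each Stone-Wales defect is centered on an axis.

Let one of these defects be $R_+(0,0)$. The neighbors of its heptagon $(0,0)$ are $(7,5,6,*,*,6,5)$, where one asterisk is a pentagon. Up to a reflection, this pentagon is at $(0,-1)$. It belongs to another defect, so $(0,0)$ is the heptagon between its two hexagons, and its partner pentagon lies on the opposite side, at $(0,-2)$. The second defect is therefore $R_-(0,-2)$. It is not parallel to the first, so the two are related by glide reflections, one along the rows and one across them. Their centers differ by the vector $(3a/2,\sqrt3a)$. The squares of the glides are then the lattice translations $(3,0)$ and $(-2,4)$, which span exactly 12 rings. We conclude that PAI-graphene is produced from graphene by the pattern
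\begin{equation}
R_+(0,0),\ R_-(1,2)\quad \mathrm{mod}\ (3,0),\,(-2,4).
\label{A}
\end{equation}
The ring sizes in rows $j=0,\dots,3$, read from the bottom, are
\[
\begin{array}{cccccccccccc}
 &6& &7& &5& &6& &7& &5\\
7& &6& &5& &7& &6& &5& \\
 &5& &7& &6& &5& &7& &6\\
7& &5& &6& &7& &5& &6&
\end{array}
\]

The same crystal can be reached in a second way. Denote the sites of rows 2 and 3 by $X_i$ and $Y_i$. After the rotations (\ref{A}), the links between them are $X_{i+1}Y_i$ for all $i$, $X_iY_i$ for $i\not\equiv1$, and $X_{i+1}Y_{i-1}$ for $i\equiv1\pmod3$. Renaming $Y_i$ as $Y_{i+1}$ gives $X_iY_i$ for all $i$, $X_iY_{i+1}$ for $i\not\equiv1$, and $X_{i+1}Y_i$ for $i\equiv1$. These are the links produced by $R_+(i,2)$ with $i\not\equiv1$. The renaming shifts all higher rows by $\mathbf a_1$, so the pattern
\begin{equation}
R_+(0,0),\ R_+(2,2),\ R_+(3,2)\quad \mathrm{mod}\ (3,0),\,(-1,4)
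\label{B}
\end{equation}
also produces PAI-graphene. Its last two rotations, which we call a double rotation, involve six rings and leave two pentagons, two hexagons and two heptagons. In both patterns, different cells act on disjoint sets of rings. We may therefore transform any finite set of cells and obtain a 5-6-7 net with four dislocations per transformed cell, surrounded by perfect graphene.

To choose this set, let the rectangular cell of relaxed PAI-graphene have sides $3a\alpha$ and $2\sqrt3a\beta$. The periods in Eq.~(\ref{A}) or (\ref{B}) are mapped onto these sides by
\begin{equation}
F=\begin{pmatrix}\alpha&-s\alpha\\0&\beta\end{pmatrix},
\end{equation}
with $s=0$ or $s=1/\sqrt{12}$, respectively. An unstretched direction $\mathbf t$, with $|F\mathbf t|=|\mathbf t|=1$, exists if
\begin{equation}
\det(F^TF-I)=(\alpha^2-1)(\beta^2-1)-s^2\alpha^2\le0.
\label{det}
\end{equation}
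If $\alpha-1$ and $\beta-1$ have opposite signs, this holds already for pattern (\ref{A}). Otherwise we use pattern (\ref{B}). Let $J=\alpha\beta$ be the ratio of the areas per atom of the two crystals. Then $\alpha\ge\min(1,J)$ and
\[
(\alpha^2-1)(\beta^2-1)=(J-1)^2-(\alpha-\beta)^2 ,
\]
so Eq.~(\ref{det}) holds whenever $|J-1|\le s\min(1,J)$. The only metric information we need is therefore that $0.85\le J\le1.15$. This is a wide margin: regular polygons with a common side give $J=1.02$, which is also the calculated value for Stone-Wales graphene \cite{yin}. (The polytype excluded above has $s=1/\sqrt{27}$ and passes the same test, so nothing below depends on its exclusion.)

Rotate the new crystal so that $F\mathbf t=\mathbf t$. Then $F=I+\mathbf c\otimes\mathbf n$, where $\mathbf n$ is the unit normal to $\mathbf t$ and
\[
|\mathbf c|^2=\operatorname{tr}F^TF-2\det F=(\alpha-\beta)^2+s^2\alpha^2 .
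\]
Take coordinates $x$ along $\mathbf t$ and $y$ along $\mathbf n$. The \emph{Stone-Wales lens} is obtained by transforming the cells whose centers lie in the rhombus $|x|/L+|y|/h\le1$, with $h\ll L$. It contains $N=2Lh/A_d+O(L/a)$ dislocations, where $A_d=3\sqrt3a^2/2$ is the area of three hexagons.

We bound its energy with the trial displacement
\begin{equation}
\mathbf u=\begin{cases}
\mathbf c\,y&\text{in the rhombus},\\[2pt]
\mathbf c\,h\operatorname{sgn}(y)\,\dfrac{(L-|x|-|y|)_+}{L-h}&\text{outside it},
\end{cases}
\label{u}
\end{equation}
where $(w)_+=\max(w,0)$. On the rim of the rhombus $L-|x|-|y|=|y|(L-h)/h$, so $\mathbf u$ is continuous. The energy has three parts.

Inside the rhombus the deformation is exactly $F$. We place the atoms there at their positions in relaxed PAI-graphene, which differ from Eq.~(\ref{u}) only by bounded periodic shifts. The interior is then free of stress and contributes $eN$, where $e$ is the energy per dislocation of the infinite crystal.

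Atoms within a fixed distance of the rim have other surroundings. Since $\mathbf u$ is continuous, the mismatch between bonded atoms does not increase with the size of the lens. Each of these atoms can be placed at a bounded cost. Together they add at most $\gamma$ per unit length of the rim, with $\gamma>0$ independent of $L$ and $h$.

The remaining strain lies in pristine graphene. It occupies four equal triangles of total area $2L(L-h)$, in which $\nabla\mathbf u=-\eta\,\mathbf c\otimes\mathbf m$ with $\eta=h/(L-h)$ and $\mathbf m=(\pm1,1)$. To leading order in $\eta$, the energy density is
\[
\tfrac12\eta^2\left[(\lambda+\mu)(\mathbf c\cdot\mathbf m)^2+\mu|\mathbf c|^2|\mathbf m|^2\right].
\]
Its mean over the two signs is $\eta^2W/2$, where $W=(\lambda+3\mu)|\mathbf c|^2$. Adding the three parts gives
\[
E_f\le eN+(4\gamma L+Wh^2)\,[1+O(h/L)].
\]
We choose $L=Wh^2/2\gamma$, so that $h^3\simeq\gamma A_dN/W$ and $h/L\to0$. This yields our main result,
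\begin{equation}
E_f\le eN+\left[3\,(W\gamma^2A_d^2)^{1/3}+o(1)\right]N^{2/3}.
\label{main}
\end{equation}
The exponent is the one known for compatible inclusions in continuum elasticity \cite{kk}. The trial state is flat, so buckling can only lower the energy.

The rhombi with increasing $h$ are nested. The lens can therefore grow cell by cell, in steps of two dislocations, each step being a single or a double rotation. Odd values of $N$ are obtained by undoing the last step and placing the smallest trefoil, which takes three rotations, next to the rim. This changes the bound by a constant. We thus have a sequence that obeys Eq.~(\ref{main}) and gains one dislocation at a time, with at most six bond rotations between consecutive members.

It remains to evaluate $e$. Chen \emph{et al.} \cite{chen} give total energies of $-9.083$, $-9.085$, $-9.069$ and $-9.027$ eV per atom for PAI-graphene, Stone-Wales graphene, $\psi$-graphene and phagraphene. The last three lie 0.149, 0.159 and 0.201 eV per atom above graphene \cite{yin}. These three references place PAI-graphene at 0.151, 0.145 and 0.145 eV per atom. With six atoms per dislocation,
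\begin{equation}
e=0.87\text{--}0.91\ \text{eV}.
\label{e}
\end{equation}

For a fair comparison we also need the energy of a large isolated trefoil. Each leaf is a cut whose sides have slipped by $a/2$, so it ends in a partial dislocation. The three Burgers vectors make angles of $120^\circ$, and $\mathbf b_i\cdot\mathbf b_j=-a^2/8$. In a flat sheet with Young's modulus $Y$, each pair contributes $-(Y/4\pi)\,\mathbf b_i\cdot\mathbf b_j\ln(r_{ij}/a)$ plus a bounded angular term \cite{nh}. For leaves of comparable length $r_{ij}\sim Na$, and
\begin{equation}
E_f^{\rm trefoil}=\varepsilon N+\frac{3Ya^2}{32\pi}\ln N+O(1).
\label{tref}
\end{equation}
We have neglected the slight dilatation and line stress of the fault, which do not affect the limit $E_f/N\to\varepsilon$. With $Y=340$ N/m \cite{lee}, the growth energy is $(1.16+3.8/N)$ eV. At $N=6$, the middle of the range studied in Ref.~\cite{trefoil}, this is 1.8 eV, although agreement at so small a size is only indicative.

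The bound (\ref{e}) is thus about half the growth energy reported for isolated trefoils, and more than 20\% below both their limiting value and the energy per dislocation of the flower. It is also below the 1.08 eV that trefoils reach only in an infinite network. Any isolated defect, repeated with a long period, forms a crystal with the same energy per dislocation. A defect below $e$ would therefore imply an allotrope that is cheaper per dislocation than PAI-graphene. These comparisons combine data from different density functional calculations, and they concern formation energies rather than kinetic barriers. We have not calculated $\gamma$, so the size at which the lens overtakes the trefoil is not determined and may be large.

We now turn to the specific heat, which depends on the number of available configurations as well as on their energies. To count them, we show that any set of trefoils and networks is produced from graphene by two kinds of blocks, no two of which share a ring.

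In an extended defect the heptagons $H_1,H_2,\dots$ form a zigzag chain, and each $H_m$ faces a pentagon $P_m$ across the line. The bond $H_m|H_{m+1}$ ends on $P_m$ and $P_{m+1}$, and its rotation turns these four rings into hexagons. The first block is the inverse operation, a Stone-Wales defect. It involves four rings and has three orientations.

A stem consists of mutually adjacent hexagons $S_1,S_2,S_3$ and has threefold symmetry. The $\nu$th line leaving it starts with $H_1$ adjacent to $S_\nu$ and $S_{\nu+1}$, and with $P_1$ adjacent to $S_\nu$. Rotating the three bonds $S_\nu|H_1$ into $S_{\nu+1}|P_1$ removes the first dislocation of each line, while every $S_\nu$ loses one side and gains one. The second block is the inverse operation. It is the smallest trefoil, known earlier as the $C_3$ grain boundary loop \cite{cockayne}. It involves nine rings and is fixed by its central atom and its handedness, so it has four orientations up to translation.

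Walking along a line, call a dislocation left or right according to the side on which its heptagon lies. The two types alternate. Pair each left dislocation with the right one that follows it. Reversing the walk reverses both the order and the types, so it gives the same pairs. A dislocation stays unpaired only if it is the first one seen from an end of its line and is right as seen from that end. At a stem this happens for all three lines or for none. The same is true at the three free ends of a trefoil, because its leaves have equal parity. Exchanging left and right for that trefoil if necessary, we arrange that it happens at no free end. Every dislocation now belongs to exactly one pair or to exactly one triple at a stem. Different stems share no ring, since a stem hexagon has only one pair of adjacent hexagonal neighbors. Undoing all the pairs and triples leaves graphene, which proves the decomposition.

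Consider a sample of $M$ rings, or $2M$ atoms, large enough for boundary terms to be dropped. Let $z$ and $\xi$ be positive numbers such that
\begin{equation}
\xi+3z^2\xi^4+4z^3\xi^9\le1.
\label{kraft}
\end{equation}
Scan the rings row by row. At each ring not yet accounted for, record either that it is in no block, or the kind and orientation of its block. The ring is the first one of that block in the scan, so the records determine the configuration. Assign the weights $\xi$, $z^2\xi^4$ and $z^3\xi^9$ to the three kinds of record. By Eq.~(\ref{kraft}) they can be read as the probabilities of the eight choices at each step. A configuration with $N$ dislocations then has probability $z^N\xi^M$, and different configurations are mutually exclusive outcomes. As in Kraft's inequality \cite{cover}, it follows that
\begin{equation}
\frac1{2M}\ln\sum_{\rm configurations}z^N\le-\frac12\ln\xi .
\label{count}
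\end{equation}

For $z=1$, Eq.~(\ref{kraft}) is satisfied by $\xi=0.592$. The entropy of any distribution lies between zero and $k_B$ times the logarithm of the number of states. Over any temperature interval, the configurational specific heat of trefoils and networks therefore obeys
\begin{equation}
\int\frac{\Delta c_V}{T}\,dT\le0.263\,k_B ,
\label{S}
\end{equation}
for arbitrary formation energies, interactions and concentrations. Integration of Eq.~(\ref{cv}) gives instead $k_BQ_a(1+E_a/k_BT)e^{-E_a/k_BT}$. This equals $0.41\,k_B$ at 4800 K, of which $0.33\,k_B$ is gained above 3000 K. Both values violate Eq.~(\ref{S}).

Lenses do not close the gap. To include them we add the double rotation as a third block, with six rings and six orientations. This adds $6z^2\xi^6$ to the left side of Eq.~(\ref{kraft}). We may then take $\xi=0.548$ at $z=1$, and the bound becomes $0.301\,k_B$.

The shortfall is much larger once energies are taken into account. All trefoils and networks in Ref.~\cite{trefoil}, and both of the fits given there, satisfy $E_f\ge N\times1.08$ eV. Under this condition the partition function $Z$ at 4800 K is bounded by the sum in Eq.~(\ref{count}) with $z=0.0735$. Then $\xi=0.983$ satisfies Eq.~(\ref{kraft}), and $\ln Z\le0.0086$ per atom. Integrating Eq.~(\ref{cv}) twice gives $\ln Z=Q_ae^{-E_a/k_BT}=0.090$ per atom, which is ten times larger. These bounds do not restrict the vibrational or electronic entropy, including any that the defects themselves carry.

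In conclusion, PAI-graphene is a herringbone packing of Stone-Wales defects, and a thin lens of it fits into graphene with a misfit energy that is negligible at large size. This gives an isolated defect that can grow one dislocation at a time at a limiting mean cost of at most 0.91 eV, compared with 1.16 eV for the isolated trefoil. A low growth energy, however, does not by itself produce a large specific heat. The configurations of trefoils, networks and lenses are too few to supply the entropy that Eq.~(\ref{cv}) assigns to graphite, so other degrees of freedom must contribute.

\begin{thebibliography}{99}
\bibitem{ertekin} E. Ertekin, D. C. Chrzan, and M. S. Daw, Phys. Rev. B \textbf{79}, 155421 (2009).
\bibitem{savva} A. I. Savvatimskiy, S. V. Onufriev, and A. M. Kondratyev, Carbon \textbf{98}, 534 (2016).
\bibitem{ariza} M. P. Ariza, R. Serrano, J. P. Mendez, and M. Ortiz, Philos. Mag. \textbf{92}, 2004 (2012).
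\bibitem{kondrin21} M. V. Kondrin, Y. B. Lebed, and V. V. Brazhkin, Phys. Rev. Lett. \textbf{126}, 165501 (2021).
\bibitem{cockayne} E. Cockayne, G. M. Rutter, N. P. Guisinger, J. N. Crain, P. N. First, and J. A. Stroscio, Phys. Rev. B \textbf{83}, 195425 (2011); arXiv:1008.3574.
\bibitem{cresti} A. Cresti \emph{et al.}, \emph{Growth, charge and thermal transport of flowered graphene}, arXiv:2002.04391.
\bibitem{trefoil} M. V. Kondrin, Y. B. Lebed, and V. V. Brazhkin, \emph{The Stone-Wales trefoil: a new topological defect in graphene}, arXiv:2610.13410.
\bibitem{yin} H. Yin \emph{et al.}, Phys. Rev. B \textbf{99}, 041405(R) (2019); arXiv:1901.02966.
\bibitem{lusk} M. T. Lusk and L. D. Carr, Phys. Rev. Lett. \textbf{100}, 175503 (2008); Carbon \textbf{47}, 2226 (2009).
\bibitem{wlr} M. S. Wechsler, D. S. Lieberman, and T. A. Read, Trans. AIME \textbf{197}, 1503 (1953); J. M. Ball and R. D. James, Arch. Ration. Mech. Anal. \textbf{100}, 13 (1987).
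\bibitem{kk} H. Kn\"upfer and R. V. Kohn, Proc. R. Soc. A \textbf{467}, 695 (2011).
\bibitem{chen} X. Chen, A. Bouhon, L. Li, F. M. Peeters, and B. Sanyal, Carbon \textbf{170}, 477 (2020); arXiv:2007.12251.
\bibitem{psi} G. Cs\'anyi, C. J. Pickard, B. D. Simons, and R. J. Needs, Phys. Rev. B \textbf{75}, 085432 (2007); X. Li, Q. Wang, and P. Jena, J. Phys. Chem. Lett. \textbf{8}, 3234 (2017).
\bibitem{nh} D. R. Nelson and B. I. Halperin, Phys. Rev. B \textbf{19}, 2457 (1979).
\bibitem{lee} C. Lee, X. Wei, J. W. Kysar, and J. Hone, Science \textbf{321}, 385 (2008).
\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, Hoboken, 2006), Chap.~5.
\end{thebibliography}
\end{document}
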